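# Classicality of Drinfeld modular forms of arbitrary slope for the general linear group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicole and Rosso proved that an overconvergent Drinfeld eigenform of rank $r$, weight $k$ and slope less than $k-r+1$ is classical. We replace the slope bound by a criterion valid in every slope. Call a form *exact* if a power of the Cartier operator kills it. First, every overconvergent form of finite slope is uniquely the sum of a classical cusp form and an exact form, and exact forms have slope at least $k-r+1$. Second, a system of Hecke eigenvalues of any slope, infinite slope included, belongs to a classical cusp form if and only if it belongs to an overconvergent form that is not exact. Third, every cuspidal eigenform of weight $k\ge r$, whatever its slope, lies in a continuous family indexed by integral weights.

## 1. Introduction

Coleman [Co] proved that an overconvergent elliptic eigenform of weight $k$ and slope less than $k-1$ is classical. His proof also explains what fails in larger slope. A form defines a differential with values in a flat bundle, and the forms whose differential is exact account for all non-classical eigenvalues. The method of analytic continuation [Ka] has since carried the slope bound to many other varieties. Neither method detects classical forms of infinite slope.

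In this article we give a criterion for Drinfeld modular forms of any rank which holds in all slopes.

Let $F$ be a global function field with constant field $\mathbb F_q$ of characteristic $p$, and let $A$ be its ring of functions regular away from a place $\infty$. Let $\mathfrak p\subset A$ be a prime of degree $d$, with local uniformiser $\pi\in A$. Fix a rank $r\ge2$, a weight $k\ge r$, and a nonzero proper ideal $\mathfrak n$ prime to $\mathfrak p$. Put $J_m=K(\mathfrak n)\cap K_0(\mathfrak p^m)$. The space $M_k^\dagger$ of overconvergent forms of tame level $\mathfrak n$ contains the spaces $S_k(J_m)$ of classical cusp forms. It carries the operator $U_\pi$ and the Hecke algebra $\mathbb T$ away from $\mathfrak{np}$.

Nicole and Rosso [NR1, §5] showed that an eigenform in $M_k^\dagger$ of slope $<k-r+1$ is classical, and they asked for a criterion in infinite slope. Later work in rank two concerns families of small slope [Ha1], higher Hida theory [BdCR], and the slopes of classical forms [Ha2]. To our knowledge, no classicality theorem beyond the bound $k-r+1$ was available in any rank.

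Our criterion uses the periods $z_1,\dots,z_r$ of a Drinfeld module, which make sense algebraically as formal coordinates on the moduli space. For a power $Q$ of $p$, let $\mathscr C_Q$ be the corresponding iterate of the Cartier operator. We call $f$ *$Q$-exact* if
$$\mathscr C_Q(f\,z^\alpha\,dz_1\wedge\dots\wedge dz_r)=0\quad\text{for all monomials } z^\alpha \text{ of degree } k-r,$$
and *exact* if this holds for some $Q$. In rank two, the condition says that the hyperderivatives of $f$ of orders $Q-k+1,\dots,Q-1$ vanish.

**Theorem (Thm. 4.4).** *Let $Q>k-r+1$ be a power of $p$. The part of $M_k^\dagger$ of slope less than $Q$ decomposes as*
$$M_k^{\dagger,<Q}=S_k(J_1)^{<Q}\oplus\{f\in M_k^{\dagger,<Q}: f\text{ is }Q\text{-exact}\}.$$
*All slopes in the second summand are at least $k-r+1$.*

The last assertion recovers the classicality theorem of [NR1], which we do not use. Since $Q$ is arbitrary, the decomposition covers every finite slope. Our second result includes infinite slope.

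**Theorem (Thm. 5.3).** *A system of eigenvalues of $\mathbb T[U_\pi]$, of finite or infinite slope, occurs in $S_k(J_m)$ for some $m\ge1$ if and only if it is the system of a non-exact eigenform in $M_k^\dagger$.*

This answers the question of [NR1] for cuspidal eigensystems. The same method removes the finite slope hypothesis from the existence of families over integral weights, a problem raised in [NR2].

**Theorem (Thm. 5.4).** *Every eigensystem of $\mathbb T$ in $S_k(J_m)$, $m\ge1$, lies in a $p$-adically continuous family of classical eigensystems indexed by the weights in $k+(q^d-1)\mathbb N$.*

The proofs rest on one observation. Modulo $Q$-exact forms, the classical forms of weight $k+nQ$ form a space of dimension bounded independently of $Q$, whose Hecke eigenvalues approach those of weight $k$ as $Q$ grows.

We establish this using residues on the Bruhat–Tits building. The residue isomorphism is due to Teitelbaum [Te] in rank two; see [dS, Gf] for residues in higher rank. We need it as a tool in every rank and include a proof. In rank two, the Cartier operator on the coefficient modules appears in [BGP], and congruences between these modules appear in [Ha1]. In §5 we adapt Pan's use of sections that almost commute with Hecke operators [Pa].

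Two questions remain open.

- *Forms of infinite slope.* Theorem 5.3 recognises the eigensystem. We do not prove that the eigenform itself is the sum of a classical form and an exact form, as we do in finite slope.
- *Non-integral weights.* We do not prove that the families of Theorem 5.4 extend to $\mathbb Z_p$.

## 2. The Drinfeld variety and its exact forms

Let $C$ be the completed algebraic closure of $F_{\mathfrak p}$ and $\mathcal O$ its ring of integers, with $\operatorname{val}(\pi)=1$. We identify $\mathbb C_\infty$ with $C$ as abstract extensions of $F$; the three theorems above do not involve this choice. The letter $Q$ always denotes a power of $p$ larger than $k-r+1$.

### 2.1. Reminders on Drinfeld modular forms

For an open subgroup $K\subset K(\mathfrak n)$, let $M_{k'}(K)$ be the space of sections of $\omega^{k'}$ on the Satake compactification over $C$ [Pi]. Let $S_{k'}(K)$ be the subspace vanishing on the boundary. We omit $K$ when it is $J_0=K(\mathfrak n)$.

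The ring $R=\bigoplus_{k'}M_{k'}$ is finitely generated, and is a finite product of normal domains [BBP, §11]. Its spectrum has a dense open subset $Y$, smooth of dimension $r$, which classifies Drinfeld modules $\phi:A\to C\{\tau\}$ with level structure and a chosen coordinate. With $t\cdot\phi=t^{-1}\phi t$, a form of weight $k'$ satisfies $f(t\cdot\phi)=t^{k'}f(\phi)$. Write
$$\phi_\pi=\pi+a_1\tau+\dots+a_s\tau^s,\qquad E=a_d .$$
The form $a_i$ has weight $q^i-1$, and $E$ lifts the Hasse invariant. The $a_i$ have no common zero on the compactification, so $R$ is finite over $C[a_1,\dots,a_s]$.

For a finite submodule $L$ of $\phi$, let $\phi/L$ be the target of the isogeny $u_L(X)=X\prod_{0\ne y\in L}(1-X/y)$. Hecke operators are sums $\sum_L f(\phi/L)$, and $\mathbb T$ is the $\mathcal O$-algebra generated by those prime to $\mathfrak{np}$. In level $J_0$, the operator $T^\circ$ sums over the hyperplanes $L\subset\phi[\mathfrak p]$. In level $J_m$, $m\ge1$, the operator $U^\circ$ sums over those not containing the marked line. Slopes refer to $T_\pi=\pi^{1-r}T^\circ$ and $U_\pi=\pi^{1-r}U^\circ$.

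*The analytic description* [BBP, §§5, 6, 9 and Thm. 10.9]. Let $V=F^r$, with basis $z_1,\dots,z_r$, and put $V_\infty=V\otimes F_\infty$. Let $\Omega$ be the space of injective $F_\infty$-linear maps $z:V_\infty\to\mathbb C_\infty$. Elements of $V_\infty$ are linear functions on $\Omega$, and $\mathrm{GL}(V)$ acts accordingly on all functions. For $g\in\mathrm{GL}_r(\mathbb A_f)$ put $\Lambda_g=V\cap g\widehat A^r$. The lattices $z(\Lambda_g)$ define a local isomorphism $\Omega\to Y$.

A form in $M_{k'}(K)$ is a family of holomorphic functions $f_g$, for $g\in\mathrm{GL}_r(\mathbb A_f)/K$, with the following properties.

- Each $f_g$ is homogeneous of degree $-k'$, and $f_{\gamma g}=\gamma f_g$ for $\gamma\in\mathrm{GL}(V)$.
- For each hyperplane $W\subset V$, the value $f_g(z)$ has a limit $f_{g,W}(z|_W)$ when $z|_W$ is fixed and the distance from the remaining coordinate to $z(W_\infty)$ tends to infinity.

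The form is cuspidal if and only if all these limits vanish. A double coset $\bigsqcup h_iK$ acts by $\sum f_{gh_i}$. The operators $T^\circ$ and $U^\circ$ are the double cosets of $\eta^{-1}$, where $\eta=\operatorname{diag}(1,\pi,\dots,\pi)\in\mathrm{GL}_r(F_{\mathfrak p})$.

*Overconvergent forms.* Let $\mathbb B$ be the affinoid $\{|a_i|\le1\text{ for all }i\}$ in $\operatorname{Spec}R$, and let $\|\cdot\|$ be its supremum norm. At a point of $\mathbb B$, all $\phi_b$ with $b\in A$ are integral, and $|a_i|\le|\pi|$ for $i<d$. Call a point *normalised* if $\max|a_i|=1$. Call it *ordinary* if it is a multiple of a normalised point with $|E|=1$.

The ordinary locus is dense in the special fibre of the flat projective model of [HY, Thms. 1.1 and 1.3]. Hence
$$\|f\|=\sup\{|f(x)|:x\in\mathbb B,\ |E(x)|=1\}\qquad(f\in M_{k'}).\tag{2.1}$$

Let $X(v)$ be the part of the compactification whose normalised points satisfy $\operatorname{val}E\le v$. Put $M_k^\dagger(v)=H^0(X(v),\omega^k)$, with the supremum norm $\|\cdot\|_v$ over normalised points, and $M_k^\dagger=\bigcup_{v>0}M_k^\dagger(v)$. Since $X(v)$ is a Weierstrass domain in the affine variety $\{E\ne0\}$, the fractions $f/E^j$ of weight $k$ are dense in $M_k^\dagger(v)$.

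From the theory of the canonical subgroup $H_{\rm can}$ [NR1, §4.1] we use the following facts, for small $v$.

- If $\phi$ lies over $X(v)$ and $L$ is a complement of $H_{\rm can}$ in $\phi[\mathfrak p]$, then $\phi/L$ lies over $X(v/q^d)$ and has canonical subgroup $u_L(H_{\rm can})$.
- Summing over these $L$ defines a compact operator $U^\circ$ on $M_k^\dagger(v)$.
- Canonical subgroups give Hecke-equivariant embeddings $M_k(J_m)\subset M_k^\dagger$ for $m\ge1$.

### 2.2. Period coordinates and the Cartier operator

Recall that $H_{\rm dR}(\phi)$ is the space of $\mathbb F_q$-linear maps $\vartheta:A\to C\{\tau\}\tau$ with $\vartheta_{bb'}=b\vartheta_{b'}+\vartheta_b\phi_{b'}$, modulo the maps $b\mapsto u\phi_b-bu$ with $u\in C\{\tau\}\tau$. Over $\mathbb C_\infty$, there is a unique entire $\mathbb F_q$-linear function $G$ without linear term such that
$$G(bw)-bG(w)=\vartheta_b(\exp_\phi w).$$
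Restricting $G$ to the period lattice $\Lambda$ gives an isomorphism $H_{\rm dR}(\phi)\cong\operatorname{Hom}_A(\Lambda,\mathbb C_\infty)$ [Ge].

Let $x\in Y$ correspond to $\phi^0$, and let $\phi$ be the universal module over $\mathcal O_{Y,x}/\mathfrak m^j$. Choose $n$ with $q^n\ge j$, and let $\log_n$ be the logarithm of $\phi$ truncated modulo $\tau^n$. Then
$$\vartheta_b=\log_n\circ\,\phi_b-b\log_n$$
is divisible by $\tau^n$ on the right. Since $\tau^n\phi_b=\tau^n\phi_b^0$, it defines a class in $H_{\rm dR}(\phi^0)\otimes\mathcal O_{Y,x}/\mathfrak m^j$ which is independent of $n$. Letting $j$ grow and choosing a basis of $H_{\rm dR}(\phi^0)$ gives $r$ elements of $\widehat{\mathcal O}_{Y,x}$. We call them *period coordinates*.

**Lemma 2.1.** *Over $\mathbb C_\infty$, the period coordinates form a basis of the linear functions on $\Omega$.*

*Proof.* The function attached to $\vartheta$ is $G(w)=\log_n(\exp_\phi w)-w$. It involves only the powers $w^{q^i}$ with $i\ge n$. It therefore takes the same value at a period $z(\ell)$ of $\phi$ and at the corresponding period of $\phi^0$. That value is $-z(\ell)$. Now apply the de Rham isomorphism. ∎

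In particular, homotheties and the local maps $\phi\mapsto\phi/L$ are linear in period coordinates.

Write $dz=dz_1\wedge\dots\wedge dz_r$, and let $\mathcal P_{k'}$ be the span of the forms $z^\alpha dz$, where $z^\alpha$ is a monomial of degree $k'-r$. The iterated Cartier operator is independent of coordinates. In terms of divided derivatives it is
$$\mathscr C_Q(h\,dz)=\big(\partial_1^{(Q-1)}\cdots\partial_r^{(Q-1)}h\big)^{1/Q}dz .$$

**Definition 2.2.** A form $f$ of weight congruent to $k$ modulo $Q$ is *$Q$-exact* if $\mathscr C_Q(fP)=0$ for all $P\in\mathcal P_k$, in the completed local ring at every ordinary point of $Y$ where $f$ is defined. We write $\mathcal M[Q]$ for the subspace of $Q$-exact forms in a space $\mathcal M$. A form of weight $k$ is *exact* if it is $Q$-exact for some $Q$.

The condition is linear and closed. It is preserved by multiplication by $Q$-th powers and, by Lemma 2.1, by all Hecke operators. In weight $k$, a $Q$-exact form is $pQ$-exact.

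As $\det J_m=\det J_0$, each component in level $J_m$ contains ordinary points with their canonical level structure. By the identity theorem, a classical form of level $J_m$ is therefore $Q$-exact if and only if $\mathscr C_Q(f_gP)=0$ on $\Omega$ for all $g$ and all $P\in\mathcal P_k$.

## 3. Theory of residues

In this section we compute the classical forms modulo the exact ones. We first describe the invariant cycles on the building. A growth estimate then determines the kernel of the residue map. Finally we compare the weights $k$ and $k+nQ$. Absolute values are taken at $\infty$ in §§3.1 and 3.2, where we fix $g$ and $K$ and put $\Lambda=\Lambda_g$ and $\Gamma=\mathrm{GL}(V)\cap gKg^{-1}$.

### 3.1. Cycles on the building

Let $\mathcal B$ be the building of norms on $V_\infty$ modulo scaling. For a $\Gamma$-module $N$, let $Z(N)$ be the group of $N$-valued $(r-1)$-cycles on $\mathcal B$ with arbitrary support. A basis $\ell$ of $V_\infty$ defines an apartment, oriented by the coordinates $\log\nu(\ell_i)$, and hence a cycle $[\ell]$.

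For a subspace $W\subset V$, let $\operatorname{vol}_\nu W$ be the covolume of $\Lambda\cap W$. Put
$$\psi_W(\nu)=\tfrac{\dim W}{r}\log\operatorname{vol}_\nu V-\log\operatorname{vol}_\nu W,\qquad \psi=\max_W\psi_W\ge0 .$$
We use standard reduction theory (see [Gr]).

- Each $\psi_W$ is affine on simplices, and $\psi_{W+W'}+\psi_{W\cap W'}\ge\psi_W+\psi_{W'}$.
- On a compact set, only finitely many $\psi_W$ exceed a given bound.
- The function $\psi$ is proper on $\Gamma\backslash\mathcal B$.
- The Harder–Narasimhan filtration of $(\Lambda,\nu)$ is trivial exactly on $\mathcal B^{ss}=\{\psi=0\}$.

The simplices meeting $\mathcal B^{ss}$ form finitely many $\mathrm{GL}(\Lambda)$-orbits and have finite stabilisers. After replacing $\mathfrak n$ by a power, we may therefore assume that $\Gamma$ permutes them freely, for all $g$ and $K$.

**We assume this from now on.** It is harmless for the three main theorems. The decomposition in the first descends by taking invariants. The set of classical eigensystems does not change, because the $p$-group $K(\mathfrak n)/K(\mathfrak n^j)$ fixes a nonzero vector in every nonzero eigenspace.

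**Proposition 3.1.** *There is a finitely generated projective $\mathbb Z[\Gamma]$-module $\mathrm{St}$ with a functorial isomorphism $Z(N)^\Gamma\cong\mathrm{St}\otimes_\Gamma N$. The group $Z(N)^\Gamma$ is generated by the sums $\sum_{\gamma\in\Gamma}\gamma([\ell]\otimes n)$, with $\ell$ a basis of $V$ and $n\in N$.*

*Proof.* The sums are locally finite. Indeed, if $\gamma\ell$ is orthogonal for $\nu$, then the numbers $\nu(\gamma\ell_i)$ are bounded below and have a fixed product.

*Step 1.* This is Quillen's argument [Gr]; compare [BV]. The complement of $\mathcal B^{ss}$ is covered by the open sets $\mathcal B_W$ on which the nonzero proper subspace $W$ belongs to the Harder–Narasimhan filtration. They can intersect only along flags.

Given a flag $0=W_0\subset W_1\subset\cdots$, consider the flow $\nu^t(x)=\max_i e^{it}\nu(x\bmod W_i)$, for $t\ge0$. It rescales the graded pieces and widens the gaps between their slopes. So it preserves $\bigcap_{i\ge1}\mathcal B_{W_i}$ and moves every compact subset of $\mathcal B$ into this intersection. The intersection is therefore acyclic. Thus $\mathcal B\setminus\mathcal B^{ss}$ has the homology of the Tits building of $V$.

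In the apartment of a basis $\ell$ of $V$, the subspace $\langle\ell_i\rangle_{i\in I}$ belongs to the filtration once $\min_{j\notin I}\nu(\ell_j)/\max_{i\in I}\nu(\ell_i)$ is large. These convex regions cover the complement of a compact set, and their nerve is the corresponding apartment of the Tits building. By the Solomon–Tits theorem, $H_*(\mathcal B,\mathcal B\setminus\mathcal B^{ss})$ is concentrated in degree $r-1$, where it is generated by the classes $[\ell]$. Call this group $\mathrm{St}$.

*Step 2.* If a closed simplex $\sigma$ meets $\mathcal B^{ss}$, the intersection is a convex polyhedron. Hence $\partial\sigma\setminus\mathcal B^{ss}\to\sigma\setminus\mathcal B^{ss}$ is a homology isomorphism. We may therefore replace $\mathcal B\setminus\mathcal B^{ss}$ by the subcomplex of simplices missing $\mathcal B^{ss}$. The relative chain complex gives an exact sequence
$$0\to\mathrm{St}\to D_{r-1}\to\dots\to D_0\to0$$
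in which each $D_i$ is a finite free $\mathbb Z[\Gamma]$-module. It splits, so $\mathrm{St}$ is finitely generated and projective. Restriction to the chambers meeting $\mathcal B^{ss}$ defines
$$Z(N)^\Gamma\to\ker(D_{r-1}\otimes_\Gamma N\to D_{r-2}\otimes_\Gamma N)=\mathrm{St}\otimes_\Gamma N .$$
This map sends the sums in the statement to the generators $[\ell]\otimes n$.

*Step 3.* It remains to show that the support of a nonzero invariant cycle meets $\mathcal B^{ss}$. Let $\nu$ minimise $\psi$ on the support, and suppose that $\psi(\nu)>0$. The subspaces with $\psi_W(\nu)=\psi(\nu)$ are proper, and by supermodularity there is a smallest one, $W'\ne0$.

Choose a full flag through $W'$. Let $y_1,\dots,y_r$ be the logarithms of the norms induced on its graded pieces. These define the retraction of $\mathcal B$ centred at the flag. Each panel maps into a wall $y_i-y_j=c$ with $i<j$, and exactly one chamber through the panel lies on the side $y_i-y_j\le c$.

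Among the chambers of the support containing $\nu$, choose $\sigma$ to maximise $\sum_{i<j}(y_i-y_j)$ at its barycentre. Each panel of $\sigma$ lies in a second chamber of the support. Hence $\sigma$ lies on the side $y_i-y_j\ge c$ of each of its panels through $\nu$. We can therefore move inside $\sigma$, increasing $y_i$ by a small $t>0$ for $i\le\dim W'$ and fixing the other $y_i$.

This motion multiplies the norm on $W'$ by $e^t$ and fixes the quotient norm. It lowers $\psi_W$ by $t\dim W'(1-\dim W/r)>0$ for every proper $W\supset W'$. So it lowers $\psi$, a contradiction. ∎

### 3.2. Residues and growth

For a basis $x$ of $V_\infty$, put $\omega_x=\bigwedge_i dx_i/x_i$. Let $\varpi$ be a uniformiser at $\infty$ and $q_\infty=|\varpi|^{-1}$. The region
$$\Omega_x=\{|\varpi x_r|<|x_1|<\dots<|x_r|\}$$
is the inverse image of an open chamber $\sigma_x$ under the map $z\mapsto|z(\cdot)|$. Holomorphic functions on it have Laurent expansions in $x$.

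**Lemma 3.2.** *Let $\beta$ be a holomorphic $r$-form on $\Omega$ invariant under homotheties. There is a cycle $\operatorname{Res}\beta$ whose coefficient on $\sigma_x$, oriented by $[x]$, is the constant term of $\beta/\omega_x$, for every $x$. Moreover $\operatorname{Res}(\ell^\alpha\omega_\ell)$ is $[\ell]$ if $\alpha=0$, and is zero otherwise.*

*Proof.* By partial fractions, the forms $\ell^\alpha\omega_\ell$ with $\sum\alpha_i=0$ span the invariant rational forms with poles along $F_\infty$-rational hyperplanes. These are dense, so it suffices to compute their constant terms.

On $\Omega_x$ we have $\ell_i=c_ix_{j(i)}(1+h_i)$ with $|h_i|<1$. Up to the factor $c^\alpha$, the constant term is a universal power series over $\mathbb Z$ in the coefficients of the $h_i$. We may thus compute it in characteristic zero. There $\ell^\alpha\omega_\ell$ is an exact differential if $\alpha\neq0$, and so is $\omega_\ell-\bigwedge_i dx_{j(i)}/x_{j(i)}$. Finally, $j$ is a permutation precisely when $\sigma_x$ lies in the apartment of $\ell$, and its sign compares the two orientations. ∎

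Since $\mathscr C_Q(\sum c_\alpha x^\alpha\omega_x)=\sum c_{Q\alpha}^{1/Q}x^\alpha\omega_x$, we have coefficientwise
$$(\operatorname{Res}\mathscr C_Q\beta)^Q=\operatorname{Res}\beta .\tag{3.1}$$

A *vertex norm* is a norm $\nu$ with an orthonormal basis $x$. We let $|h|_\nu$ be the supremum of $|h|$ over the points $z$ inducing $\nu$, and we put $|h\,dx|_\nu=|h|_\nu$. Define
$$\mu(\nu)=\nu(z_1\wedge\dots\wedge z_r)^{1/r},\qquad\mu_1(\nu)=\min\nu(\Lambda\setminus0).$$
In this subsection the implied constants are independent of $\nu$.

**Lemma 3.3.** *Let $h$ be holomorphic on $\Omega$ and homogeneous of degree $-m$, where $m\ge r$. Suppose that $\operatorname{Res}(hP)=0$ for all $P\in\mathcal P_m$. Suppose also that $|h|_\nu\ll\mu^{-w}$ for all vertex norms $\nu\le\nu_0$, where $\nu_0$ is a fixed vertex norm and $0\le w\le m+1$. Then $h=0$.*

*Proof.* Suppose $h\ne0$. Fix a vertex norm $\nu$ and scale $h$ so that $|h|_\nu=1$. Its reduction $\bar h$ is a rational function of degree $-m$, with poles along hyperplanes defined over the residue field of $F_\infty$.

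If $x$ is orthonormal for $\nu$, the Laurent coefficients $c_\alpha$ of $h$ on $\Omega_x$ have absolute value at most $1$. They reduce to the coefficients of $\bar h$ expanded first in $x_1$, then in $x_2$, and so on. This is immediate for polynomials and for inverses of linear forms, and it follows in general by approximation.

Since $\bar h$ has negative degree, it has a pole of some order $m_1\ge1$ along a hyperplane $\bar x_1=0$. Restrict $\bar x_1^{m_1}\bar h$ to this hyperplane. If $m_1<m$, the restriction has a pole of some order $m_2\ge1$ along a hyperplane $\bar x_2=0$. Continue until $m_1+\dots+m_j\ge m$, and lift the $\bar x_i$ to part of an orthonormal basis $x$. Then $|c_\alpha|=1$ for some $\alpha$ with $\alpha_i=-m_i$ for $i\le j$.

If $j=r$, then $x^{-\alpha}\omega_x\in\mathcal P_m$, and $c_\alpha$ is a coefficient of $\operatorname{Res}(hx^{-\alpha}\omega_x)$. This is excluded, so $j<r$.

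Let $\nu'$ be the norm with orthonormal basis $x'=(x_{j+1},\dots,x_r,\varpi^{-1}x_1,\dots,\varpi^{-1}x_j)$. As $\Omega_{x'}=\Omega_x$, the bound on Laurent coefficients gives
$$|h|_{\nu'}\ge q_\infty^m|h|_\nu,\qquad\nu'\le\nu,\qquad\mu(\nu')\ge q_\infty^{-(r-1)/r}\mu(\nu).$$
Iterating from $\nu_0$ gives $m\le w(r-1)/r\le(m+1)(r-1)/r$. This contradicts $m\ge r$. ∎

**Lemma 3.4.** *Let $f=f_g$ be a component of a form in $M_{k'}(K)$, with $k'>0$.*

1. *We have $|f|_\nu\ll\mu_1^{-k'}$.*
2. *If the form is cuspidal, then $|f|_\nu\ll\mu^{-k'}$.*
3. *For $P\in\mathcal P_k$, we have $|\mathscr C_Q(fP)|_\nu^Q\ll|P|_\nu\,\mu^{-k'}$.*

*Proof.* Let $w\in\Lambda$ be a shortest vector. By Minkowski's theorem, there is a nonzero $\xi\in\operatorname{Hom}_A(\Lambda,A)$ with dual norm $\|\xi\|\ll\mu^{-1}$.

(1) A nonzero $\pi$-torsion point has the form $\exp y$, with $y\in\pi^{-1}z(\Lambda)$ of minimal absolute value in its class modulo $z(\Lambda)$. Then
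$$|\exp y|=|y|\prod_{0\ne y'\in z(\Lambda)}\max(1,|y/y'|)\gg\mu_1 .$$
Hence $|a_i|\ll\mu_1^{1-q^i}$. The bound for $f$ follows, since $f$ is integral over the ring generated by the $a_i$.

(2) Take the class of an $\ell\in\pi^{-1}\Lambda$ with $\xi(\ell)\notin\xi(\Lambda)$. For this class $|y|\gg\mu$. Keeping in the product only $n-1$ fixed multiples of $z(w)$, we get $|\exp y|\gg_n\mu_1(\mu/\mu_1)^n$. Hence $|a_s|\mu_1^{q^s-1}\ll_n(\mu_1/\mu)^n$ for every $n$. By the Nullstellensatz, a power $f^j$ is the product of $a_s$ and a modular form. Apply (1) to that form and take $n=jk'$.

(3) Choose an orthonormal basis $x$ with $x_1,\dots,x_{r-1}\in\ker\xi$. The open unit polydisc around a point inducing $\nu$ consists of such points. So divided derivatives in $x$ do not increase $|\cdot|_\nu$. Put $\theta=\mu_1\|\xi\|\ll\mu_1/\mu$. We claim that
$$|\partial_r^{(j)}f|_\nu\ll\theta^{k'}|f|_\nu\qquad(0<j<Q).$$

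Fix $Q+k'$ distinct elements $b$ of a nonzero ideal $\mathfrak n'$ with $K(\mathfrak n')\subset K$, and let $c\ge1$ bound their absolute values. If $c\theta\ge1$, the claim is trivial. Otherwise $|\xi(w)|<1$, so $\xi(w)=0$, and the transvections $\ell\mapsto\ell+b\xi(\ell)w$ lie in $\Gamma$. They change only the coordinate $x_r$, and change it by at most $c\theta$.

Thus $t\mapsto f(x_1,\dots,x_r+t)-f(x_1,\dots,x_r)$ is bounded by $|f|_\nu$ on $|t|<1$ and has $Q+k'$ zeros in $|t|\le c\theta$. Its $j$-th coefficient is at most $(c\theta)^{Q+k'-j}|f|_\nu$ in absolute value. This proves the claim.

Finally, expand $\mathscr C_Q(fP)^Q$ by the Leibniz rule. As $k-r<Q-1$, every term differentiates $f$ in $x_r$ to an order strictly between $0$ and $Q$. The claim and (1) give the result. ∎

### 3.3. Classical forms modulo exact forms

For an $\mathcal O$-module $N$ with an action of $K_{\mathfrak p}$, let $H(K,N)$ be the module of maps $\kappa:\mathrm{GL}_r(\mathbb A_f)\to Z(N)$ such that
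$$\kappa(\gamma gu)=\gamma u_{\mathfrak p}^{-1}\kappa(g)\qquad(\gamma\in\mathrm{GL}(V),\ u\in K).$$
Here $\gamma$ acts on the building and $u_{\mathfrak p}$ on the coefficients. A double coset acts by $\sum h_{i,\mathfrak p}\kappa(gh_i)$. By Proposition 3.1, the functor $H(K,-)$ is exact, and $H(K,N)$ is a direct summand of a fixed finite power of $N$.

Let $N_{k'}$ be the $\mathcal O$-dual of the monomial lattice in $\mathcal P_{k'}$. For $k'=k+nQ$ with $n\ge0$, let $\mathcal P_{k'}^Q\subset\mathcal P_{k'}$ be the span of the products $P'^QP$, where $P\in\mathcal P_k$ and $P'$ is a homogeneous polynomial of degree $n$. Since $Q>k-r$,
$$\mathcal P_{k'}^Q\cong\mathcal P_k\otimes(\operatorname{Sym}^nV)^{(Q)},$$
where the superscript $(Q)$ denotes the Frobenius twist. Let $N_{k'}^Q$ be the dual of its monomial lattice.

To a form $f$ we attach $\operatorname{res}f$, defined by $(\operatorname{res}f)(g)(P)=\operatorname{Res}(f_g\cdot g_{\mathfrak p}P)$. This map is Hecke-equivariant.

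**Proposition 3.5.** *The map $\operatorname{res}$ induces isomorphisms*
$$S_{k'}(K)\cong H(K,N_{k'})\otimes C\qquad(k'\ge r),$$
$$M_{k'}(J_m)/M_{k'}(J_m)[Q]\cong H(J_m,N_{k'}^Q)\otimes C\qquad(k'=k+nQ).$$
*In particular, a nonzero form in $S_k(J_m)$ is not exact.*

*Proof.* The first map is injective by Lemmas 3.3 and 3.4(2).

For surjectivity, let $\ell$ be a basis of $V$, and let $\alpha_i\ge1$ be integers with sum $k'$. The series $\sum_{\gamma\in\Gamma}(\gamma\ell)^{-\alpha}$ converges on $\Omega$. Its terms are $\ll\mu^{-r}\mu_1^{r-k'}$. In the limits of §2.1, $\mu$ tends to infinity while $\mu_1$ stays bounded below, so the series is a cusp form. By Lemma 3.2 its residue is $\sum_\gamma\gamma([\ell]\otimes n_\alpha)$, where $(n_\alpha)$ is dual to the basis $(\ell^\alpha\omega_\ell)$ of $\mathcal P_{k'}$. These cycles generate, by Proposition 3.1.

By exactness of $H$, the map $M_{k'}(J_m)\to H(J_m,N^Q_{k'})\otimes C$ is surjective. For $P\in\mathcal P_k$, write $\mathscr C_Q(f_gP)=h\,dz$. Then $h$ has degree $-(n+r)$, and (3.1) gives
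$$\operatorname{Res}(hP'dz)^Q=\operatorname{Res}(f_gP'^QP).$$
So $Q$-exact forms lie in the kernel. Conversely, if $f$ is in the kernel, all residues of $h$ against $\mathcal P_{n+r}$ vanish. Since $|dz|_\nu=\mu^r$, Lemma 3.4(3) gives $|h|_\nu\ll\mu^{-w}$ for $\nu\le\nu_0$, with $w=n+r+(k-r)/Q$. Thus $h=0$ by Lemma 3.3.

The last assertion follows by taking $n=0$. ∎

### 3.4. Congruences between weights

From now on absolute values are $\mathfrak p$-adic.

**Proposition 3.6.** *Let $m\ge1$ and $K\supset K(\mathfrak{np}^m)$. The rank of $H(K,N^Q_{k+nQ})$ is bounded in terms of $n$, independently of $Q$. If $T\in\mathbb T$ kills $S_k(K(\mathfrak{np}^m))$, then $T$ is divisible by $\pi^Q$ on $H(K,N^Q_{k+nQ})$.*

*Proof.* The rank of $N^Q_{k+nQ}$ is independent of $Q$, which gives the first assertion. The group $K(\mathfrak{np}^m)$ acts trivially on $(\operatorname{Sym}^n)^{(Q)}$ modulo $\pi^Q$. Hence $H(K,N^Q_{k+nQ})/\pi^Q$ embeds $\mathbb T$-linearly in a sum of copies of $H(K(\mathfrak{np}^m),N_k)/\pi^Q$. By Proposition 3.5, $T$ kills this module. ∎

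**Lemma 3.7.** *All eigenvalues of $T^\circ$ on $M_{k'}/S_{k'}$ have valuation $k'$.*

*Proof.* Let $N_W$ be the unipotent radical of the stabiliser of a hyperplane $W$. The function $g\mapsto f_{g,W}$ is left invariant under $N_W(F)$, hence under $N_W(\mathbb A_f)$ by density. The pro-$p$ group $N_W(F_{\mathfrak p})\cap gJ_0g^{-1}$ permutes the hyperplanes of $\mathfrak p^{-1}\Lambda_g/\Lambda_g$, and fixes only the one defined by $W$. The other orbits contribute zero in characteristic $p$.

Thus $(T^\circ f)_{g,W}=f_{tg,W}$, where $t\in\mathrm{GL}_r(F_{\mathfrak p})$ acts by $\pi^{-1}$ on $W$ and trivially on $V/W$. Choose $j\ge1$ with $\mathfrak p^j=(b)$ and $b\equiv1\bmod\mathfrak n$. Up to $N_W(\mathbb A_f)$ on the left and $J_0$ on the right, $t^jg$ equals $\gamma g$, for some $\gamma\in\mathrm{GL}(V)$ acting by $b^{-1}$ on $W$. Hence $(T^\circ)^j$ acts by $b^{k'}$ on all constant terms. ∎

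Put $k_Q=k+(q^d-1)Q$.

**Proposition 3.8.** *Fix a power $Q_0>k-r+1$ of $p$. For all large $Q$,*
$$\dim\big(M_{k_Q}/M_{k_Q}[Q_0]\big)^{<Q_0}=\dim S_k(J_1)^{<Q_0},\qquad\dim M_{k_Q}^{<k-r+1}=\dim S_k(J_1)^{<k-r+1}.$$
*Slopes are those of $T_\pi$ on the left and of $U_\pi$ on the right.*

*Proof.* We use the factorisation familiar from Hida theory. Put $n=q^d-1$ and work modulo $\pi^Q$. On $(\operatorname{Sym}^n)^{(Q)}$, the group $J_1$ fixes $z_1^{nQ}$. The matrix $\eta$ acts by $P'\mapsto\varepsilon(P')z_1^{nQ}$, where $\varepsilon$ is the coefficient of $z_1^{nQ}$.

Write $J_0\eta^{-1}J_0=\bigsqcup u_i\eta^{-1}J_0$ with $u_i\in\mathrm{GL}_r(A_{\mathfrak p})$. Define maps in both directions between $H(J_0,N^Q_{k_Q}/\pi^Q)$ and $H(J_1,N_k/\pi^Q)$ by
$$(\mathsf A\kappa)(g)(P)=\kappa(g)(P\otimes z_1^{nQ}),$$
$$(\mathsf B\kappa')(g)(P\otimes P')=\sum_i\varepsilon(u_i^{-1}P')\,\kappa'(gu_i\eta^{-1})(\eta u_i^{-1}P).$$
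The second is well defined because $J_0\cap\eta^{-1}J_0\eta$ preserves $\varepsilon$ and is conjugated by $\eta$ into $J_1$. By construction $\mathsf{BA}=T^\circ$.

The number $\varepsilon(u_i^{-1}z_1^{nQ})$ is $0$ if the hyperplane $u_i\langle z_2,\dots,z_r\rangle$ contains $z_1$ modulo $\mathfrak p$. Otherwise it is $1$, and we may take $u_i\in J_1$. So $\mathsf{AB}=U^\circ$. It follows that
$$\det\big(1-XT^\circ\mid H(J_0,N^Q_{k_Q})\big)\equiv\det\big(1-XU^\circ\mid S_k(J_1)\big)\pmod{\pi^Q}.$$
The degrees are bounded. For large $Q$, the two spaces therefore have the same slopes below $Q_0$, with multiplicities.

Now consider the inclusions $\mathcal P^Q_{k_Q}\subset\mathcal P^{Q_0}_{k_Q}\subset\mathcal P_{k_Q}$ of spaces spanned by monomials. The operator $\pi^{1-r}\eta$ multiplies $z^\alpha dz$ by $\pi^{\alpha_2+\dots+\alpha_r}$. Outside $z_1^{nQ}\mathcal P_k$, which lies in the smallest space, this exponent is at least $Q_0$ in the middle space and at least $k-r+1$ in the largest.

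By exactness of $H$, passing from $N^Q_{k_Q}$ to $N^{Q_0}_{k_Q}$ adds only slopes $\ge Q_0$, and passing to $N_{k_Q}$ adds only slopes $\ge k-r+1$. We conclude by Proposition 3.5 and Lemma 3.7. ∎

## 4. Classicality in finite slope

We approximate $U_\pi$ on overconvergent forms of weight $k$ by $T_\pi$ on classical forms of weight $k_Q$. The approximation survives in the quotient by exact forms. Proposition 3.8 then shows that the classical cusp forms fill the part of this quotient of bounded slope.

### 4.1. Approximation of the operator $U_\pi$

**Lemma 4.1.** *For small $v>0$ there is $\epsilon<1$ such that, for all $Q$ and all $f\in M_{k_Q}$,*
$$\|U^\circ(f/E^Q)-(T^\circ f)/E^Q\|_v\le\epsilon^Q\|f\| .$$

*Proof.* Put $\delta=|\pi|^{1/q^d}$. It suffices to evaluate at normalised points $\phi\in Y$ with $w=\operatorname{val}E(\phi)\le v$. By the Newton polygon of $\phi_\pi$, the nonzero points of $H_{\rm can}$ have valuation $(1-w)/(q^d-1)$. The other nonzero roots of $\phi_\pi$ have valuation at most $w$. For small $v$, the ratio of a root of the first kind to one of the second has absolute value at most $\delta$. Hence
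$$E(\phi)=\pm\pi\prod_{0\ne y\in H_{\rm can}}y^{-1}\cdot(1+e),\qquad|e|\le\delta .$$
This formula is homogeneous, so it holds at every point of $Y$ over $X(v)$.

If $L$ is a complement of $H_{\rm can}$, then $|u_L(y)/y-1|\le\delta$ for $0\ne y\in H_{\rm can}$. Therefore $|E(\phi)/E(\phi/L)-1|\le\delta$.

For any hyperplane $L$, let $c_L$ be the product of its nonzero points of absolute value $<1$. The polynomial $c_Lu_L$ maps the closed unit disc onto itself, so $c_L^{-1}\cdot(\phi/L)$ lies in $\mathbb B$. Thus $|f(\phi/L)|\le|c_L|^{k_Q}\|f\|$. Always $|c_L|\le1$, and $|c_L|\le\delta$ if $L\supset H_{\rm can}$.

The difference to be estimated is $E(\phi)^{-Q}$ times
$$\sum_{L\not\supset H_{\rm can}}f(\phi/L)\Big(\frac{E(\phi)}{E(\phi/L)}-1\Big)^Q-\sum_{L\supset H_{\rm can}}f(\phi/L).$$
So $\epsilon=\delta|\pi|^{-v}$ works. ∎

Fix such a $v$ and a power $Q_0>k-r+1$ of $p$. Let $\mathcal E\subset M_k^\dagger(v)[Q_0]$ be the closure of the increasing union of the spaces $E^{-Q}M_{k_Q}[Q_0]$, for $Q\ge Q_0$. If $f\in M_{k_Q}[Q_0]$, then Lemma 4.1 gives
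$$U^\circ(f/E^Q)=\lim_{Q'\to\infty}E^{-Q'}T^\circ(E^{Q'-Q}f).$$
So $\mathcal E$ is stable under $U^\circ$.

**Lemma 4.2.** *There is a constant $c$ such that $\operatorname{dist}(f,M_{k_Q}[Q_0])\le c\operatorname{dist}(f/E^Q,\mathcal E)$ for all $Q\ge Q_0$ and $f\in M_{k_Q}$. The distances are taken for $\|\cdot\|$ and $\|\cdot\|_v$ respectively.*

*Proof.* Let $R'$ be the ring of $Q_0$-th powers in $R$, and let $R^*$ be the sum of the $M_{k'}$ with $k'\equiv k\bmod Q_0$. Then $R^*$ is a finite graded $R'$-module, and $R^*/R^*[Q_0]$ is torsion-free. So there is a graded map $\Phi$ from $R^*$ to a finite free $R'$-module with kernel $R^*[Q_0]$.

Completing for $\|\cdot\|$ amounts to a flat base change from $R'$ to a reduced affinoid algebra. Maps of finite modules over such an algebra are continuous and strict [BGR, §§3.7.3, 6.2.4]. Taking a homogeneous component does not increase the norm. Hence $\|\Phi f\|$ is comparable to $\operatorname{dist}(f,M_{k'}[Q_0])$ for $f\in M_{k'}\subset R^*$, uniformly in $k'$.

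Let $Q'\ge Q$ and $f'\in M_{k_{Q'}}[Q_0]$. Using (2.1) twice, we get
$$\|\Phi f\|=\|\Phi(E^{Q'-Q}f-f')\|\ll\|E^{Q'-Q}f-f'\|\le\|f/E^Q-f'/E^{Q'}\|_v .$$
Take the infimum over $f'$ and $Q'$. ∎

### 4.2. The decomposition

**Lemma 4.3.** *Let $U$ be a compact operator on a Banach space $\mathcal M$ over $C$. Let $\mathcal M_j$ be an increasing sequence of finite-dimensional subspaces with dense union. Let $T_j\in\operatorname{End}\mathcal M_j$ satisfy $\|U|_{\mathcal M_j}-T_j\|\to0$. Then, for each $h$, we have $\dim\mathcal M^{<h}\le\dim\mathcal M_j^{<h}$ for large $j$.*

*Proof.* The space is of countable type, so after passing to an equivalent norm it has an orthonormal basis. Each $\mathcal M_j$ then has an orthonormal basis and is the image of a projection $p_j$ of norm at most one. By compactness $p_jU\to U$ in norm. Also $\det(1-Xp_jU)=\det(1-Xp_jU\mid\mathcal M_j)$, and $\|p_jU|_{\mathcal M_j}-T_j\|\to0$. Hence $\det(1-XT_j)\to\det(1-XU)$ coefficientwise [Se].

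The number of slopes $<h$ of a Fredholm series $\sum c_iX^i$ is the least $i$ minimising $\operatorname{val}(c_i)-ih$. In the limit series, this index does strictly better than each smaller index. These finitely many inequalities persist for large $j$. ∎

**Theorem 4.4.** *For every power $Q_0>k-r+1$ of $p$, there is a decomposition of $\mathbb T[U_\pi]$-modules*
$$M_k^{\dagger,<Q_0}=S_k(J_1)^{<Q_0}\oplus M_k^{\dagger,<Q_0}[Q_0].$$
*Moreover $M_k^{\dagger,<k-r+1}=S_k(J_1)^{<k-r+1}$.*

*Proof.* It suffices to work in $M_k^\dagger(v)$ for small $v$. Put $\mathcal M=M_k^\dagger(v)/\mathcal E$. By Lemma 4.2, division by $E^Q$ embeds $M_{k_Q}/M_{k_Q}[Q_0]$ in $\mathcal M$. These subspaces increase and have dense union. By Lemmas 4.1 and 4.2, the norm of $U_\pi-T_\pi$ on them is $O(\epsilon^Q)$. Lemma 4.3 and Proposition 3.8 give
$$\dim\mathcal M^{<Q_0}\le\dim S_k(J_1)^{<Q_0}.$$

By Proposition 3.5, $S_k(J_1)$ contains no nonzero exact form, so it injects into $\mathcal M$. Hence $S_k(J_1)^{<Q_0}$ maps onto $\mathcal M^{<Q_0}$. Every form of slope $<Q_0$ is thus the sum of a cusp form and an element of $\mathcal E$, and the sum in the statement is direct.

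For the last assertion, apply Lemma 4.3 to $M_k^\dagger(v)$ and its subspaces $E^{-Q}M_{k_Q}$. Its hypothesis follows from Lemma 4.1, because $\|f\|\le\|f/E^Q\|_v$ by (2.1). Then use the second equality of Proposition 3.8. ∎

## 5. Forms of infinite slope

In infinite slope the compactness of $U_\pi$ gives no information, so we turn to the Hecke operators away from $\mathfrak p$. On a suitable domain they almost commute with multiplication by the coefficients $a_i$. They then commute with the $a_i^Q$ up to an error exponentially small in $Q$. This transports Proposition 3.6 to all overconvergent forms.

### 5.1. Dynamics of the Hecke operators away from $\mathfrak p$

Given $v>0$, choose $\rho_1,\dots,\rho_s\in C$ with
$$|\pi|<|\rho_1|<\dots<|\rho_s|\le1,\qquad\operatorname{val}\rho_d\le v .$$
Put $\rho_0=\pi$, $x_i=a_i/\rho_i$ and $\epsilon=\max_i|\rho_{i-1}/\rho_i|$, so that $|\pi|\le\epsilon<1$. Consider the reduced affinoid
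$$\mathbb B_\rho=\{|x_i|\le1\text{ for all }i,\ |x_d|=1\}\subset\mathbb B .$$
It lies over $X(v)$. It contains $t\cdot\phi$ whenever $\phi$ is normalised and ordinary and $t^{q^d-1}=\rho_d$.

Let $\mathcal M$ be the Banach space of functions of weight $k$ on $\mathbb B_\rho$, with the supremum norm $\|\cdot\|_\rho$. A form in $M_k^\dagger(v)$ defines an element of $\mathcal M$, and this element is $Q$-exact if and only if the form is.

**Lemma 5.1.** *The algebra $\mathbb T$ acts on functions on $\mathbb B_\rho$ with norm at most one. Let $x^\beta$ be a monomial in the $x_i$ and $x_d^{-1}$. For all $T\in\mathbb T$ and all functions $h$,*
$$\|T(x^{Q\beta}h)-x^{Q\beta}Th\|_\rho\le\epsilon^Q\|h\|_\rho .$$

*Proof.* Let $\phi\in Y\cap\mathbb B_\rho$, and let $L\subset\phi[b]$ with $b$ prime to $\mathfrak p$. The polynomial $\phi_b$ is integral with unit linear term, so its nonzero roots have absolute value at least one. Hence $u_L\in1+\mathcal O\{\tau\}\tau$.

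Let $a_i'$ be the coefficients of $\phi'=\phi/L$. The identity $\phi'_\pi=u_L\phi_\pi u_L^{-1}$ of integral power series in $\tau$ shows that $a_i'-a_i$ lies in the ideal $(\pi,a_1,\dots,a_{i-1})$. Thus $|x_i(\phi')-x_i(\phi)|\le\epsilon$.

So the Hecke correspondences preserve $\mathbb B_\rho$, and $|x^\beta(\phi')-x^\beta(\phi)|\le\epsilon$. Raise this inequality to the power $Q$ and sum over $L$. ∎

**Proposition 5.2.** *There are constants $c$ and $D$ with the following property. If $T\in\mathbb T$ kills $S_k(K(\mathfrak{np}))$ and $Q>k$, then $T^D$ has norm at most $c\,\epsilon^Q$ on $\mathcal M/\mathcal M[Q]$.*

*Proof.* Choose finitely many homogeneous generators $f_j$ of $R$ over $C[x_1,\dots,x_s]$, with $\|f_j\|_\rho\le1$. They generate the ring of functions on $\mathbb B_\rho$ over $C\langle x_1,\dots,x_s,x_d^{-1}\rangle$. By the open mapping theorem, there is $c$ such that every $f\in\mathcal M$ is a convergent sum
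$$f=\sum c_{\alpha,j}x^\alpha f_j,\qquad|c_{\alpha,j}|\le c\|f\|_\rho .$$
Projecting onto weight $k$, we may assume that every term has weight $k$.

Write $\alpha=Q\beta+\gamma$ with $0\le\gamma_i<Q$, and put $h=x^\gamma f_j$. This is a classical form with $\|h\|_\rho\le1$. Its weight is $k+nQ$, where $n\ge0$ is bounded independently of $Q$.

By Propositions 3.5 and 3.6, the dimension of $M_{k+nQ}/M_{k+nQ}[Q]$ is at most a constant $D$. By the same propositions and the Cayley–Hamilton theorem, there is a polynomial $\chi\equiv X^D\bmod\pi^Q$ such that $\chi(T)h$ is $Q$-exact. Then $x^{Q\beta}\chi(T)h$ lies in $\mathcal M[Q]$. Lemma 5.1 gives
$$\|T^D(x^{Q\beta}h)-x^{Q\beta}\chi(T)h\|_\rho\le\epsilon^Q .$$
Summing over the terms of $f$ proves the proposition. ∎

### 5.2. The criterion

Let $f\in S_k(J_m)$. The translate $g\mapsto f_{g\eta}$ lies in $S_k(J_{m+1})$, and $U^\circ$ sends it to $q^{d(r-1)}f=0$. So every classical eigensystem of $\mathbb T$ also occurs with infinite slope.

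**Theorem 5.3.** *For a system $\lambda$ of eigenvalues of $\mathbb T[U_\pi]$, the following are equivalent.*

1. *$\lambda$ is the system of an eigenform in $S_k(J_m)$ for some $m\ge1$.*
2. *$\lambda$ is the system of an eigenform in $M_k^\dagger$ which is not exact.*

*The same equivalence holds for systems of eigenvalues of $\mathbb T$ alone.*

*Proof.* By Proposition 3.5, (1) implies (2). Let $f$ be as in (2). If $f$ is a $U_\pi$-eigenform of finite slope, its component in $S_k(J_1)$ given by Theorem 4.4 is nonzero and has system $\lambda$. By the remark preceding the theorem, it remains to treat the algebra $\mathbb T$ alone.

Choose $v$ with $f\in M_k^\dagger(v)$. The image of $f$ in $\mathcal M/\mathcal M[Q]$ is a nonzero eigenvector for every $Q$. If $T$ kills $S_k(K(\mathfrak{np}))$, Proposition 5.2 gives $|\lambda(T)|^D\le c\,\epsilon^Q$ for all large $Q$. Hence $\lambda(T)=0$. So $\lambda$ factors through the finite-dimensional commutative algebra by which $\mathbb T\otimes C$ acts on $S_k(K(\mathfrak{np}))$. It therefore has a nonzero eigenspace there.

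We now pass to level $J_m$. Let $\sigma$ be an irreducible subrepresentation of this eigenspace under $\mathrm{GL}_r(A/\mathfrak p)$. Take $b\equiv1\bmod\mathfrak n$ prime to $\mathfrak p$. The operator in $\mathbb T$ defined by $\phi\mapsto\phi/\phi[b]$ acts on $M_k^\dagger$ by $b^k$. It acts on $S_k(K(\mathfrak{np}))$ by $b^k$ times the scalar matrix $b\bmod\mathfrak p$. So $\sigma$ is trivial on the centre.

The residue field lifts to $A_{\mathfrak p}$, so the finite group $\mathrm{PGL}_r(A/\mathfrak p)$ acts on $\mathbb P^{r-1}(A_{\mathfrak p})$. It has a free orbit, since finitely many proper subspaces cannot cover $F_{\mathfrak p}^r$. For large $m$ it thus has a free orbit on $J_0/J_m=\mathbb P^{r-1}(A/\mathfrak p^m)$, and $C[J_0/J_m]$ contains its regular representation. The pro-$p$ group $\ker(\mathrm{GL}_r(A_{\mathfrak p})\to\mathrm{GL}_r(A/\mathfrak p))$ acts trivially on all composition factors. Hence $\sigma^\vee$ is a composition factor of the $J_0$-module $C[J_0/J_m]$.

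By construction, $\lambda$ occurs in
$$H(J_0,N_k\otimes\sigma^\vee)=\big(S_k(K(\mathfrak{np}))\otimes\sigma^\vee\big)^{J_0}.$$
By exactness of $H$, it occurs in $H(J_0,N_k\otimes C[J_0/J_m])=S_k(J_m)$. ∎

### 5.3. Families through forms of any slope

We measure the distance between eigensystems by $\sup_{T\in\mathbb T}|\lambda(T)-\lambda'(T)|$. We give $\mathcal N=k+(q^d-1)\mathbb N$ the $p$-adic topology.

**Theorem 5.4.** *Let $m\ge1$, and let $\lambda$ be an eigensystem of $\mathbb T$ in $S_k(J_m)$. There are eigensystems $\lambda_j$ in $S_j(J_m)$, for $j\in\mathcal N$, which depend continuously on $j$ and satisfy $\lambda_k=\lambda$. Each $\lambda_j$ also occurs with infinite slope in $S_j(J_{m+1})$.*

*Proof.* Let $I\subset\mathbb T$ be the annihilator of $S_k(K(\mathfrak{np}^m))$, and let $D$ be the dimension of this space. Choose $e\in\mathbb T$ and $b\ge0$ such that $\pi^{-b}e$ acts on it as the projector onto the generalised $\lambda$-eigenspace. Then $e^2-\pi^be\in I$, and $e(T-\lambda(T))^D\in I$ for all $T\in\mathbb T$.

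Let $j=k+nQ\in\mathcal N$ with $Q>pb$, and put $\mathcal H=H(J_m,N_j^Q)$. By Proposition 3.6, $I\mathcal H\subset\pi^Q\mathcal H$. Evaluation at $z_1^{nQ}$ maps $\mathcal H$ onto $H(J_m,N_k)/\pi^Q$. So the operator $y=\pi^{-b}e$ has norm at least one for the lattice $\mathcal H$, while $\|y^p-y\|\le|\pi|^{Q-pb}<1$. It follows that $\|y^{p^i}\|\ge1$ for all $i$.

Hence some eigensystem $\lambda'$ of $\mathcal H\otimes C$ satisfies $|\lambda'(e)|\ge|\pi|^b$. It occurs in $S_j(J_m)$, of which $\mathcal H\otimes C$ is a quotient, and
$$\operatorname{val}\big(\lambda'(T)-\lambda(T)\big)\ge(Q-b)/D\qquad(T\in\mathbb T).\tag{5.1}$$
The same argument applies with any element of $\mathcal N$ in place of $k$.

We now define inductively $\lambda_j$ and a ball $B_j\subset\mathcal N$ around $j$, starting from $\lambda_k=\lambda$ and $B_k=\mathcal N$. For $j>k$, let $j^*$ be the largest $i<j$ with $j\in B_i$. Let $\lambda_j$ be an eigensystem in $S_j(J_m)$ nearest to $\lambda_{j^*}$. Using (5.1), choose $B_j$ so small that it contains no weight smaller than $j$, and that each of its weights carries an eigensystem within $1/j$ of $\lambda_j$.

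Let $j'\in B_j$ with $j'\ne j$. Balls are nested or disjoint, so the chain $j',j'^*,\dots$ contains a term $i$ with $i^*=j$. As $B_i$ contains $j'$ but not $j$, we have $|i-j|_p=|j'-j|_p$. The distance from $\lambda_{j'}$ to $\lambda_i$ is at most $1/i$, by the ultrametric inequality. When $j'\to j$, the integer $i$ tends to infinity, and $\lambda_i\to\lambda_j$ by (5.1). This proves continuity. The last assertion is the remark at the start of §5.2. ∎

## Summary of notation

- $Q$ is a power of $p$ larger than $k-r+1$, and $k_Q=k+(q^d-1)Q$.
- $J_m=K(\mathfrak n)\cap K_0(\mathfrak p^m)$, and $\mathbb T$ is the Hecke algebra away from $\mathfrak{np}$.
- $M_k$, $S_k$, $M_k^\dagger$ are the classical, cuspidal and overconvergent forms, and $\mathcal M[Q]$ is the $Q$-exact part of $\mathcal M$.
- $a_1,\dots,a_s$ are the coefficients of $\phi_\pi$, and $E=a_d$.
- $\mathcal P_k$ is the space of polynomial $r$-forms of degree $k$, and $N_k$ is its dual lattice.
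- $H(K,N)$ is the module of invariant cycles with coefficients in $N$.
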